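\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Memory estimation of inverse operators: a direct proof]
{Memory estimation of inverse operators:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the continuous non-commutative Wiener's lemma of
Baskakov and Krishtal, including their explicit estimate for the memory of
the inverse operator. The proof applies one seminorm, built from a Gaussian
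window, to the resolvent identity. It requires no spectral theory of Banach
modules and no Banach algebra structure on the Wiener class. The estimate is
obtained under a weaker smallness condition on the tail of the operator. We
illustrate it with matrices and operator-valued functions.
\end{abstract}
\maketitle

\section{Introduction}

Absolute convergence of a Fourier series passes from a nowhere vanishing
function to its reciprocal. This is Wiener's lemma \cite{W32}. Versions of it
are known for operator-valued functions \cite{B97Sib, BP42}, infinite
matrices \cite{B90, GKW89, KB24, K90, Sun07}, and pseudodifferential
operators \cite{S95}; the survey \cite{G10} describes many applications.

For matrices, the lemma says that inversion preserves summability of the
diagonals. The diagonals of $A$ are the Fourier coefficients of a function
$t\mapsto\T(t)A$, where $\T$ is a periodic group of isometries, and Baskakov
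\cite{B97Izv} used this to estimate the diagonals of $A^{-1}$. Baskakov and
Krishtal \cite{BK14} removed the periodicity. In their setting $A$ acts between
two Banach spaces, $\T$ is an isometric representation of $\RR^d$, and the
spectrum of $t\mapsto\T(t)A$, called the \emph{memory} of $A$, may be
continuous. Their extension of Wiener's lemma \cite[Theorem 7.2]{BK14} shows
that $A^{-1}$ has summable memory whenever $A$ does. It also bounds the sum in
terms of $\|A^{-1}\|$, the condition number, and the tail of $A$. A quantity
such as the tail is needed even for scalar Fourier series
\cite{GK13, Nik99}.

The classical lemma has a very short proof \cite{N75}, but the only proof of
the full quantitative theorem known to us is that of \cite{BK14}. It develops a
functional calculus of closed operators and uses holomorphic extensions to show
that operators with compact memory have exponentially decaying inverses.
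Next, it establishes a product estimate in the Wiener class by means of
Beurling spectra and spectral synthesis. Finally, it inverts a truncation of
$A$ and restores the tail by a Neumann series.

We replace these steps by a single inequality. Write $B=A^{-1}$,
$A_\T(t)=\T(t)A$, and $B_\T(t)=\T(t)B$. The resolvent identity reads
\begin{equation}\label{res}
B_\T=B-B(A_\T-A)B_\T .
\end{equation}
We measure both sides by a finite sum $p$ of norms of Fourier integrals with a
Gaussian window. If the window is narrow, the last term is at most
$\frac78\,p(B_\T)$ and can be moved to the left. The resulting bound does not
depend on the number of terms in $p$, and this is the theorem. Apart from
calculus, we use only Bernstein's inequality.

The ingredients have a history. Comparing a function with its value at one
point on a small window is Wiener's localization \cite{W32}. Absorbing a small
commutator term is the idea of Sj\"ostrand's proof for matrices \cite{S95},
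which is the closest in spirit to ours. The Gaussian integrals are, up to
normalization, the Bargmann transform \cite{Bar61, G01}, whose analyticity is a
familiar source of local estimates; see, e.g., \cite{T17}. Our contribution is
to combine these through Lemma \ref{mono}, which controls multiplication by
$A_\T-A$ without leaving the seminorm $p$.

Section \ref{mod} fixes the setting, and Section \ref{gauss} contains three
short lemmas about $p$. In Section \ref{main} we prove our estimate, Theorem
\ref{est}, and deduce the theorem of Baskakov and Krishtal with its original
constants, Theorem \ref{bk}. Examples follow in Section \ref{ex}. No result of
\cite{BK14} is used. The other classes of memory decay studied there are not
considered here.

\section{Banach modules and the Wiener class}\label{mod}

Let $E$ be a complex Banach space and $\T$ a representation of $\RR^d$ by
linear isometries of $E$. The \emph{orbit} of $x\in E$ is the function
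$x_\T(t)=\T(t)x$. Vectors with continuous orbits form a closed invariant
subspace $E_c$, which is an $L^1(\RR^d)$-module under
\[
fx=\int_{\RR^d}f(t)\T(-t)x\,dt .
\]
We have $\|fx\|\le\|f\|_1\|x\|$, $f(gx)=(f*g)x$, and $(fx)_\T=f*x_\T$.
The Fourier transform is $\hat f(\lambda)=\int f(t)e^{-i\lambda\cdot t}dt$.
For a multi-index $\alpha$ we write $|\alpha|=\alpha_1+\dots+\alpha_d$.

\subsection{Bernstein's inequality}
We say that $F:\RR^d\to E$ has \emph{type} $\sigma$ if $F=f*G$, where $G$ is
bounded and continuous, $f\in L^1(\RR^d)$, and
$\supp\hat f\subseteq[-\sigma,\sigma]^d$. Such a function is smooth, and
Bernstein's inequality \cite[Chapter 3]{Nik75} states that
\begin{equation}\label{bern}
\sup_t\|\partial^\alpha F(t)\|\le\sigma^{|\alpha|}\sup_t\|F(t)\|
\quad\text{for all }\alpha .
\end{equation}
The vector-valued form follows from the scalar one by applying linear
functionals. By \eqref{bern}, $F$ is everywhere the sum of its Taylor series
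at $0$.

\subsection{Wiener class}
For $N>0$ and $a\in\RR^d$, define the modulated Fej\'er kernels $\phi_{N,a}$
and the cutoff $\chi_N$ by
\[
\hat\phi_{N,a}(\lambda)=\prod_{j=1}^d\bigl(1-|\lambda_j/N-a_j|\bigr)_+,
\qquad
\chi_N=\sum_{k\in\ZZ^d,\ |k|_\infty\le2}\phi_{N,k}.
\]
Then $\|\phi_{N,a}\|_1=1$ and $\sum_{k\in\ZZ^d}\hat\phi_{N,a+k}=1$. The
function $\hat\chi_N$ equals $1$ on $[-2N,2N]^d$ and vanishes outside
$[-3N,3N]^d$. Thus, for $x\in E_c$,
\begin{equation}\label{types}
(\chi_Nx)_\T\ \text{ has type }3N,\qquad
e^{-iNk\cdot t}(\phi_{N,k}x)_\T(t)\ \text{ has type }N.
\end{equation}
As in \cite{BK14}, the \emph{Wiener class} and its norms are
\[
\W(E)=\Bigl\{x\in E_c:\int_{\RR^d}\|\phi_{1,a}x\|\,da<\infty\Bigr\},
\qquad
\|x\|_{1,N}=5^d\sum_{n\in\ZZ^d}\|\phi_{N,n}x\| .
\]
We record the elementary facts about these definitions that we need.

\begin{prop}\label{count}
Let $x\in E_c$.
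\begin{enumerate}
\item[(i)] $x\in\W(E)$ if and only if $\|x\|_{1,1}<\infty$. Moreover,
$\|x\|_{1,1}\le(2N+1)^d\|x\|_{1,N}$ for $N\in\NN$.
\item[(ii)] If $x\in\W(E)$, then $\|x-\chi_Nx\|_{1,N}\to0$ as $N\to\infty$ in
$\NN$.
\item[(iii)] If $N>0$ and $\|x\|_{1,N}<\infty$, then $x=\sum_n\phi_{N,n}x$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\hat f$ has compact support, then $f=\sum_kf*\phi_{N,a+k}$, with finitely
many nonzero terms. In particular,
\begin{equation}\label{overlap}
\|\phi_{M,b}x\|\le\sum_{k\in\ZZ^d:\ |Mb-N(a+k)|_\infty<M+N}\|\phi_{N,a+k}x\| .
\end{equation}

(i) Let $M=N=1$. Taking $a=0$ and integrating in $b$ gives
$\int\|\phi_{1,b}x\|db\le4^d\sum_k\|\phi_{1,k}x\|$. Summing instead over
$b\in\ZZ^d$ and integrating over $a\in[0,1]^d$ gives
$\sum_b\|\phi_{1,b}x\|\le4^d\int\|\phi_{1,a}x\|da$. For the last claim, take
$M=1$, $a=0$ and sum over $b\in\ZZ^d$; each $k$ occurs $(2N+1)^d$ times.

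(ii) Let $y=x-\chi_Nx$. Exchanging the two scales in the last count, each $k$
occurs at most $3^d$ times, so $\|y\|_{1,N}\le3^d\|y\|_{1,1}$. Now
$\phi_{1,k}y=0$ for $|k|_\infty<2N$, while
$\|\phi_{1,k}y\|\le(1+5^d)\|\phi_{1,k}x\|$ for all $k$. Hence
$\|y\|_{1,1}\to0$.

(iii) The vector $z=x-\sum_n\phi_{N,n}x\in E_c$ satisfies $\phi_{M,0}z=0$ for
every $M$, and $\phi_{M,0}z\to z$ as $M\to\infty$.
\end{proof}

\subsection{Module structures on operators}
Let $\X$ and $\Y$ be nonzero complex Banach spaces. We assume that the spaces
of bounded operators $L(\X,\Y)$ and $L(\Y,\X)$ carry isometric representations
of $\RR^d$, both denoted by $\T$, which are \emph{coupled}:
\[
\T(t)(A^{-1})=(\T(t)A)^{-1}\quad\text{for all invertible }A\in L(\X,\Y).
\]
This includes the setting of \cite[Sections 4 and 7]{BK14}, where it is also a
standing convention to consider operators with continuous orbits. If
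$A\in L(\X,\Y)_c$ is invertible and $B=A^{-1}$, then $B\in L(\Y,\X)_c$ because
inversion is continuous. Identity \eqref{res} follows from $A_\T B_\T=I$ and
$BA=I$.

\section{Gaussian seminorms}\label{gauss}

Let $\gamma(t)=(2\pi)^{-d/2}e^{-|t|_2^2/2}$. Fix $0<h<\frac14$ and a finite set
$S\subset\ZZ^d$. For a function $F\in L^1(\gamma\,dt)$ with values in any
Banach space, put
\[
VF(a)=\int_{\RR^d}F(t)e^{-ia\cdot t}\gamma(t)\,dt,\qquad
p(F)=\sup_{b\in\RR^d}\sum_{n\in S}\|VF(b+hn)\| .
\]
Since $p(F)\le\#S\int\|F\|\gamma\,dt$, this is a finite continuous seminorm on
$L^1(\gamma\,dt)$. The triangle inequality therefore applies to series and
integrals that converge in this space. For $c\in\RR^d$ and a constant bounded
operator $U$, the definition gives
\begin{equation}\label{inv}
p(e^{ic\cdot t}F)=p(F),\qquad p(UF)\le\|U\|\,p(F).
\end{equation}
For a constant function $x$ we have $Vx(a)=e^{-|a|_2^2/2}x$. The sum of a
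nonnegative unimodal function over a progression of step $h$ is at most its
maximum plus $h^{-1}$ times its integral. Hence
\begin{equation}\label{const}
p(x)\le\bigl(1+\sqrt{2\pi}/h\bigr)^d\|x\| .
\end{equation}

The next lemma is the reason for choosing a Gaussian.

\begin{lem}\label{mono}
If $x\in E_c$, then
$p(t^\alpha x_\T)\le\alpha!\,(4/3)^{|\alpha|}\,p(x_\T)$ for every $\alpha$.
\end{lem}

\begin{proof}
For $u\in\RR^d$ we have $e^{u\cdot t}\gamma(t)=e^{|u|_2^2/2}\gamma(t-u)$, so
\[
V(e^{u\cdot t}x_\T)(a)=e^{|u|_2^2/2-ia\cdot u}\,\T(u)Vx_\T(a).
\]
Since $\T(u)$ is an isometry, this and \eqref{inv} give
\[
p(e^{w\cdot t}x_\T)=e^{|\operatorname{Re}w|_2^2/2}\,p(x_\T),
\qquad w\in\mathbb C^d .
\]
Now insert Cauchy's formula
\[
\frac{t_j^{\alpha_j}}{\alpha_j!}
=\frac1{2\pi}\int_0^{2\pi}e^{-i\alpha_j\omega}\exp(e^{i\omega}t_j)\,d\omega
\]
for each $j$ with $\alpha_j>0$. There are at most $|\alpha|$ such indices, and
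each contributes the factor
\[
\frac1{2\pi}\int_0^{2\pi}e^{(\cos^2\omega)/2}\,d\omega
\le\frac{1+\sqrt e}2<\frac43 .
\]
Here we used $e^{s/2}\le1+(\sqrt e-1)s$ for $0\le s\le1$.
\end{proof}

\begin{lem}\label{mult}
Let $B\in L(\Y,\X)_c$, and let $F:\RR^d\to L(\X,\Y)$ have type $3h$, with
$\|F(t)\|\le M$ for all $t$. Put $\theta=(1-4h)^{-d}-1$. Then
\[
p\bigl((F-F(0))B_\T\bigr)\le\theta M\,p(B_\T),\qquad
p(FB_\T)\le(1+\theta)M\,p(B_\T).
\]
\end{lem}

\begin{proof}
By \eqref{bern}, the Taylor series of $F$ is dominated by $Me^{3h|t|_1}$, so it
converges in $L^1(\gamma\,dt)$. By \eqref{bern}, \eqref{inv}, and Lemma
\ref{mono},
\[
p\Bigl(\frac{\partial^\alpha F(0)}{\alpha!}\,t^\alpha B_\T\Bigr)
\le(4h)^{|\alpha|}M\,p(B_\T).
\]
Sum over $\alpha\ne0$ for the first inequality and over all $\alpha$ for the
second.
\end{proof}

Finally, $p$ controls the sums that define the Wiener norms.

\begin{lem}\label{back}
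If $x\in E_c$, then $(1-dh)\sum_{n\in S}\|\phi_{h,n}x\|\le p(x_\T)$.
\end{lem}

\begin{proof}
Let $y=\phi_{h,n}x$. The function $F(t)=e^{-ihn\cdot t}y_\T(t)$ has type $h$
and constant norm $\|y\|$, so $\|F(t)-y\|\le h|t|_1\|y\|$ by \eqref{bern}.
Since $\int|t|_1\gamma\,dt\le d$,
\[
(1-dh)\|y\|\le\Bigl\|\int F\gamma\,dt\Bigr\|
=\bigl\|\phi_{h,n}\bigl(Vx_\T(hn)\bigr)\bigr\|\le\|Vx_\T(hn)\| .
\]
Sum over $n\in S$.
\end{proof}

\section{Wiener's lemma with estimates}\label{main}

\begin{thm}\label{est}
Let $A\in L(\X,\Y)_c$ be invertible, $B=A^{-1}$, and $\kappa=\|A\|\|B\|$.
Suppose that $N>0$ satisfies
\begin{equation}\label{tail}
\tau:=\sum_{k\in\ZZ^d}\|\phi_{N,k}(A-\chi_NA)\|\le\frac1{250\|B\|}.
\end{equation}
Then, with $R=12d\kappa+6d+2$,
\begin{equation}\label{bound}
\sum_{n\in\ZZ^d}\|\phi_{N,n}B\|\le15R^d\,\|B\| .
\end{equation}
\end{thm}

\begin{proof}
Let $0<h<\min\{\frac14,\frac1d\}$. The action of $\phi_{N,n}$ with respect to
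$\T$ is the action of $\phi_{h,n}$ with respect to $t\mapsto\T(ht/N)$. After
this change of representation we may assume that $N=h$.

Put $C=\chi_hA$ and $D_k=\phi_{h,k}(A-C)$. By Proposition \ref{count}(iii),
$A=C+\sum_kD_k$. Hence $\|C\|\le\|A\|+\tau$ and, uniformly on $\RR^d$,
\[
A_\T-A=(C_\T-C)+\sum_k\bigl((D_k)_\T-D_k\bigr).
\]
In view of \eqref{types}, the first inequality of Lemma \ref{mult} applies to
$C_\T$, and the second to $e^{-ihk\cdot t}(D_k)_\T$. Together with \eqref{inv}
they give
\[
p\bigl((A_\T-A)B_\T\bigr)\le\bigl(\theta\|C\|+(2+\theta)\tau\bigr)\,p(B_\T).
\]
Applying $p$ to \eqref{res} and using \eqref{const}, we obtain
\[
p(B_\T)\le\bigl(1+\sqrt{2\pi}/h\bigr)^d\|B\|+q\,p(B_\T),
\qquad q=\kappa\theta+2(1+\theta)\tau\|B\| .
\]
For small $h$ we have $q<1$, because $\theta\to0$ as $h\to0$. Since $p(B_\T)$
is finite, the last term can then be moved to the left. We apply Lemma
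\ref{back} and let $S$ exhaust $\ZZ^d$:
\begin{equation}\label{raw}
\sum_{n\in\ZZ^d}\|\phi_{h,n}B\|
\le\frac{(1+\sqrt{2\pi}/h)^d}{(1-q)(1-dh)}\,\|B\|<\infty .
\end{equation}

It remains to evaluate the constant. Recall that $\kappa\ge1$, and choose
\[
h^{-1}=\tfrac{14}3d\kappa+2d+4,\qquad\text{so that}\quad
h<\tfrac14,\quad dh\le\tfrac3{20}.
\]
With $s=(\frac76\kappa+\frac12)^{-1}<1$ we have $(1-4h)^{-1}=1+s/d$. Thus
\[
\theta\le e^s-1\le\frac{s}{1-s/2}=\frac6{7\kappa},
\qquad
q\le\frac67+\frac{26}{7\cdot250}<\frac78 .
\]
Since $\sqrt{2\pi}<2.51$ and $R\ge18d$,
\[
1+\sqrt{2\pi}/h\le11.72\,d\kappa+5.02\,d+11.04\le R+8
\le R\Bigl(1+\frac4{9d}\Bigr).
\]
The constant in \eqref{raw} is therefore at most
$8\cdot\frac{20}{17}\,e^{4/9}R^d<15R^d$.
\end{proof}

We now deduce \cite[Theorem 7.2]{BK14}.

\begin{thm}[Baskakov and Krishtal]\label{bk}
Let $A\in\W(L(\X,\Y))$ have an inverse $B\in L(\Y,\X)$. Put
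$\kappa=\|A\|\|B\|$,
\[
\delta_A=\Bigl(\frac{4\kappa+3}{4\kappa+2}\Bigr)^{\frac1{3d}},\qquad
\epsilon_A=5^{-d}\Bigl(16\Bigl(\frac{2\delta_A-1}{\delta_A-1}\Bigr)^d-12\Bigr)^{-1},
\]
and
\[
\psi_A(r)=\min\{K\in\NN:\ \|A-\chi_KA\|_{1,K}\le r\},\qquad r>0 .
\]
Then $B\in\W(L(\Y,\X))$ and, for $N=\psi_A(\epsilon_A/\|B\|)$,
\[
\|B\|_{1,1}\le(2N+1)^d\|B\|_{1,N}
\le\frac{\|B\|}{\epsilon_A}
\Bigl(2\psi_A\Bigl(\frac{\epsilon_A}{\|B\|}\Bigr)+1\Bigr)^d .
\]
\end{thm}

\begin{proof}
The function $\psi_A$ is well defined by Proposition \ref{count}(ii).
Bernoulli's inequality gives $3d(\delta_A-1)\le(4\kappa+2)^{-1}$, whence
\[
Q:=\frac{2\delta_A-1}{\delta_A-1}=2+\frac1{\delta_A-1}\ge R\ge20,
\qquad
\frac1{\epsilon_A}\ge5^d\cdot15R^d>250 .
\]
So \eqref{tail} holds for the given $N$, and Theorem \ref{est} yields
\[
\|B\|_{1,N}\le5^d\cdot15R^d\|B\|\le\|B\|/\epsilon_A .
\]
Proposition \ref{count}(i) gives the remaining assertions.
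\end{proof}

\begin{rem}
The same proof works with $N=\psi_A\bigl(5^d/(250\|B\|)\bigr)$. The tolerance
allowed for $\|B\|\,\|A-\chi_NA\|_{1,N}$ is then independent of $\kappa$,
whereas $\epsilon_A$ is of order $\kappa^{-d}$.
\end{rem}

\begin{rem}
In the arXiv version of \cite{BK14}, the termwise bounds for the inverse of the
truncated operator add up to $(4(2Q-1)^d-2)\|B\|$. This equals the value
$(8Q^d-6)\|B\|$ used there when $d=1$, but exceeds it when $d\ge2$. The proof
above confirms the stated constants in every dimension.
\end{rem}

\begin{rem}\label{alg}
The proofs are unchanged if both operator spaces are replaced by a unital
Banach algebra on which $\T$ acts by isometric automorphisms.
\end{rem}

\section{Examples}\label{ex}

\begin{exmp}[Matrices and periodic representations]
Let $\T$ be $2\pi$-periodic in each variable, and let $A_n$ be the Fourier
coefficients of a continuous orbit $A_\T$. Since $(fA)_n=\hat f(n)A_n$, we have
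$\phi_{1,n}A=A_n$, so $A$ is in the Wiener class exactly when
$\sum_n\|A_n\|<\infty$. In that case
\[
\phi_{N,k}(A-\chi_NA)=\sum_j\hat\phi_{N,k}(j)\bigl(1-\hat\chi_N(j)\bigr)A_j ,
\]
and hence $\tau\le\sum_{|j|_\infty>2N}\|A_j\|$. Suppose that $B=A^{-1}$ exists
and that $N\in\NN$ makes the last sum at most $1/(250\|B\|)$. Then
\[
\sum_{n\in\ZZ^d}\|B_n\|\le15\,(2N+1)^d(12d\kappa+6d+2)^d\,\|B\| .
\]
For $\X=\Y=\ell^r(\ZZ^d)$, $1\le r<\infty$, let $\T(t)$ be conjugation by the
diagonal matrix with entries $e^{im\cdot t}$. Then $A_n$ is the $n$-th diagonal
of $A$, and we recover a quantitative form of the theorem on matrices with
summable diagonals \cite{B90, B97Izv, GKW89, K90}.
\end{exmp}

\begin{exmp}[Operator-valued functions]
Let $\mathfrak B$ be a unital Banach algebra, and let $\T$ act by translations
on the bounded uniformly continuous functions $x:\RR^d\to\mathfrak B$. The
Wiener class consists of those $x$ for which
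$\int\|\phi_{1,a}*x\|_\infty\,da<\infty$. By Remark \ref{alg}, if such a
function is pointwise invertible with bounded inverse, then the inverse
satisfies the same condition. For periodic $x$ this is the theorem of Bochner
and Phillips \cite{BP42}, and for periodic scalar $x$ it is Wiener's lemma.
\end{exmp}

\end{document}
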